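\documentclass[11pt,oneside,article,a4paper]{memoir}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
\newcommand{\F}{\bm{F}}
\newcommand{\G}{\bm{G}}
\newcommand{\J}{\bm{J}}
\newcommand{\x}{\bm{x}}
\newcommand{\va}{\bm{a}}
\newcommand{\vb}{\bm{b}}
\newcommand{\Ham}{\mathscr{H}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}_T}
\newcommand{\dd}{\,\mathrm{d}}

\title{{\scshape\textbf{A Short Proof of Local Existence and Uniqueness for the Many-body Maxwell-Schr\"odinger System}}}
\author{Claude}
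\date{Autonomous unpublished manuscript}
\abstractrunin
\abslabeldelim{.}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Petersen's theorem that the many-body Maxwell-Schr\"odinger system has a unique local solution for data in $H^2\times H^{3/2}\times H^{1/2}$. Freezing the vector potential on short time intervals produces explicit approximate solutions, and one energy inequality yields both their convergence and the uniqueness. The proof uses no Strichartz estimates, no theory of evolution equations with time-dependent generators and no fixed-point theorem.
\end{abstract}

\chapter{Introduction}

Consider $N$ spinless quantum particles with masses $m_1,\ldots,m_N>0$ and charges $Q_1,\ldots,Q_N\in\R$, coupled to the classical electromagnetic field that they produce. In Coulomb gauge and Gaussian units, the wave function $\psi(t):\R^{3N}\to\mathbb{C}$ and the divergence free vector potential $\A(t):\R^3\to\R^3$ obey
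\begin{align}
\begin{split}\label{MS}
\Box\A&=\frac{4\pi}{c}\sum_{j=1}^N P\J_j[\psi,\A],\\
i\hbar\partial_t\psi&=\bigl(\Ham(\A)+\mathscr{E}_{\mathrm{EM}}[\A,\partial_t\A]\bigr)\psi.
\end{split}
\end{align}
Here $\Box=c^{-2}\partial_t^2-\Delta$, and $P$ is the orthogonal projection onto divergence free fields. With $\nabla_{j,\A}=i\hbar\nabla_{\x_j}+\frac{Q_j}{c}\A(\x_j)$, the Hamiltonian, the currents and the field energy are
\begin{align*}
\Ham(\A)&=\sum_{j=1}^N\frac{1}{2m_j}\nabla_{j,\A}^2+\sum_{1\leq j<k\leq N}\frac{Q_jQ_k}{|\x_j-\x_k|},\\
\J_j[\psi,\A](\x_j)&=-\frac{Q_j}{m_j}\,\mathrm{Re}\int_{\R^{3(N-1)}}\overline{\psi}\,\nabla_{j,\A}\psi\dd\x_j',\\
\mathscr{E}_{\mathrm{EM}}[\A,\partial_t\A]&=\frac{1}{8\pi}\bigl(\|\nabla\times\A\|_{L^2}^2+c^{-2}\|\partial_t\A\|_{L^2}^2\bigr),
\end{align*}
where $\x_j'$ collects all positions other than $\x_j$. A physical motivation for \eqref{MS} can be found in \cite{Petersen}.

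Most of the literature treats the one-body system, in which a Hartree term takes the place of the pair potentials. Nakamitsu and Tsutsumi \cite{NT} solved it locally for regular data, and Guo, Nakamitsu and Strauss \cite{GNS} constructed global weak solutions. Nakamura and Wada proved local \cite{NW} and global \cite{NWG} well-posedness in a wide range of Sobolev spaces, and Bejenaru and Tataru \cite{BT} reached the energy space. Antonelli, D'Amico and Marcati \cite{ADM} added a power nonlinearity and worked at the regularity considered here. For many particles with spin, Kieffer \cite{Kieffer} obtained global weak solutions, without uniqueness. Our purpose is to give a simpler proof of the following theorem of Petersen \cite[Theorem 1]{Petersen}.

\begin{theorem}\label{main}
Let $\psi_0\in H^2(\R^{3N})$, and let $\A_0\in H^{3/2}(\R^3;\R^3)$ and $\A_1\in H^{1/2}(\R^3;\R^3)$ be divergence free. For some $T>0$, depending on these data only through their norms, \eqref{MS} has a solution
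\begin{align}
\psi\in C([0,T];H^2),\qquad \A\in C([0,T];H^{3/2})\cap C^1([0,T];H^{1/2})\label{class}
\end{align}
with $\mathrm{div}\,\A(t)=0$ for all $t\in[0,T]$ and
\begin{align}
\psi(0)=\psi_0,\qquad\A(0)=\A_0,\qquad\partial_t\A(0)=\A_1.\label{data}
\end{align}
For every $T>0$ there is at most one such solution.
\end{theorem}

The proof in \cite{Petersen}, like the one-body proofs in \cite{NW,ADM}, has two stages. First one constructs the Schr\"odinger evolution operator for a given time-dependent potential by means of Kato's theory \cite{Kato1,Kato2}. Then one sets up a contraction for the coupled system, using a Strichartz estimate for the field.

We replace both stages by a single explicit approximation. On each time interval of length $h$ the potential in $\Ham$ and $\J_j$ is frozen at its value at the left endpoint. The wave function is then given by a unitary group and the field by Duhamel's formula. No dispersive estimate is needed to let $h\to0$, for the following reason. The map $\A\mapsto\Ham(\A)$ is Lipschitz in the $H^{1/2}$-norm. The current is the quadratic form of the derivative of this map, so by duality it is Lipschitz with values in $H^{-1/2}$. The energy estimate for the wave equation gains exactly the derivative that separates these two spaces.

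\begin{remark}
Several ingredients are taken from earlier work. From Nakamura and Wada \cite{NW} come the control of $\|\psi\|_{H^2}$ through $\|\Ham(\A)\psi\|_{L^2}$ and $\|\partial_t\A\|_{L^3}$, the comparison of solutions in a norm weaker than the one in which they are bounded, and the cancellation produced by $P$, which appears below as the symmetry of an operator. They also use the classical passage from weak to strong continuity by means of a norm inequality. In \cite{ADM} the a priori bounds are closed with the energy estimate for the wave equation, and a stability estimate in $L^2\times H^{1/2}$ is used to prove continuous dependence. Treating the particle variables one at a time follows \cite{Petersen}. Piecewise constant generators underlie Kato's construction \cite{Kato1}, and approximation schemes for abstract quasilinear equations are studied in \cite{Murphy,CS}. Our contribution is to combine these ideas into a direct argument. No result of these papers is used in the proof.
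\end{remark}

Section \ref{prelim} contains the estimates for the Hamiltonian and the current. Sections \ref{schr} and \ref{wave} record the elementary facts we need about the two linear equations. Existence is proved in Section \ref{exist} and uniqueness in Section \ref{unique}.

We write $\I=[0,T]$, and $\|\cdot\|$ and $(\cdot,\cdot)$ denote the norm and inner product of $L^2(\R^{3N})$, the latter antilinear in its first argument. The space $\V^s$ consists of the divergence free fields in $H^s(\R^3;\R^3)$, and $\Ball_R$ is the closed ball of radius $R$ about $0$ in $\V^1$. Constants, including those implicit in $\lesssim$, may depend on $N$, the masses and the charges. Any further dependence is shown by a subscript, and the value may change from line to line. A function on $\I$ is called \emph{piecewise continuous} if it is bounded and has finitely many discontinuities.

Besides Stone's theorem and Gronwall's inequality we use three textbook facts.
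\begin{itemize}
\item The Sobolev and Hardy inequalities on $\R^3$: $\|f\|_{L^3}\lesssim\|f\|_{H^{1/2}}$, $\|f\|_{L^\infty}\lesssim\|f\|_{H^2}$, and $\|f\|_{L^6}+\||\x|^{-1}f\|_{L^2}\lesssim\|\nabla f\|_{L^2}$ for $f\in H^1$.
\item The Kato-Rellich theorem \cite[Theorem X.12]{RS}: if $S$ is selfadjoint, $W$ is symmetric on the domain of $S$ and $\|Wu\|\leq\frac12\|Su\|+C\|u\|$ there, then $S+W$ is selfadjoint on that domain.
\item A sequence that is bounded in $H^s$ and converges in $L^2$, where $s>0$, converges weakly in $H^s$. In particular its limit lies in $H^s$, and every equivalent norm on $H^s$ is lower semicontinuous along it.
\end{itemize}

\chapter{Preliminaries}\label{prelim}

We assume from now on that $\hbar=c=1$. This is achieved by passing to the variables $t/\hbar$ and $\x/(\hbar c)$, the parameters $c^2m_j$ and $Q_j/\sqrt{\hbar c}$, and the unknowns $\sqrt{\hbar c}\,\A$ and $(\hbar c)^{3N/2}\psi$.

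When $j$ is fixed and $u$ is a scalar or vector valued function on $\R^{3N}$, we put
\[
|u|_p=\bigl\|\,\|u\|_{L^2(\mathrm{d}\x_j')}\bigr\|_{L^p(\mathrm{d}\x_j)},\qquad 2\leq p\leq\infty.
\]
By Minkowski's inequality $|u|_p$ is at most the norm obtained by taking the $L^p$-norm first. The Sobolev inequalities in the variable $\x_j$ therefore give
\begin{align}
|u|_3\lesssim\|u\|_{H^{1/2}},\qquad|u|_6\lesssim\|u\|+\|\nabla_{\x_j}u\|,\qquad|u|_\infty\lesssim\|u\|_{H^2}.\label{sob}
\end{align}
For $\A\in\Ball_R$ and $\psi\in H^2$, the product rule and H\"older's inequality in $\x_j$ show that
\[
\|\A(\x_j)\psi\|+\|\nabla_{\x_j}(\A(\x_j)\psi)\|\lesssim\|\A\|_{H^1}|\psi|_\infty+\|\A\|_{L^6}|\nabla_{\x_j}\psi|_3.
\]
Hence, by \eqref{sob},
\begin{align}
\|\nabla_{j,\A}\psi\|+\|\nabla_{\x_j}\nabla_{j,\A}\psi\|+|\nabla_{j,\A}\psi|_6\leq C_R\|\psi\|_{H^2},\label{cov}
\end{align}
where the middle term contains all first $\x_j$-derivatives of all components.

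\begin{lemma}\label{hamlemma}
For $\A\in\V^1$ the operator $\Ham(\A)$ is selfadjoint with domain $H^2$. Define the Hilbert norm $\|\psi\|_{\A}=\|(\Ham(\A)+i)\psi\|$ on $H^2$. Then for $\A,\A'\in\Ball_R$ and $\psi\in H^2$,
\begin{gather}
C_R^{-1}\|\psi\|_{H^2}\leq\|\psi\|_{\A}\leq C_R\|\psi\|_{H^2},\label{equiv}\\
\|(\Ham(\A)-\Ham(\A'))\psi\|\leq C_R\|\A-\A'\|_{H^{1/2}}\|\psi\|_{H^2},\label{lipH}\\
\|\psi\|_{\A'}\leq\exp\bigl(C_R\|\A-\A'\|_{H^{1/2}}\bigr)\|\psi\|_{\A}.\label{change}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{cov} we may integrate by parts, so $\Ham(\A)$ is symmetric on $H^2$. The operator $S=-\sum_j\frac{1}{2m_j}\Delta_{\x_j}$ is selfadjoint on $H^2$, and since $\mathrm{div}\,\A=0$,
\begin{align}
\Ham(\A)-S=\sum_{j}\frac{1}{2m_j}\bigl(2iQ_j\A(\x_j)\cdot\nabla_{\x_j}+Q_j^2|\A(\x_j)|^2\bigr)+\sum_{j<k}\frac{Q_jQ_k}{|\x_j-\x_k|}.\label{expand}
\end{align}
Applied to $\psi$, the three kinds of terms are bounded in $L^2$ by multiples of $\|\A\|_{L^6}|\nabla_{\x_j}\psi|_3$, $\|\A\|_{L^6}^2|\psi|_6$ and, by Hardy's inequality, $\|\nabla_{\x_j}\psi\|$. Thus
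\[
\|(\Ham(\A)-S)\psi\|\leq C_R\|\psi\|_{H^{3/2}}\leq\tfrac12\|S\psi\|+C_R\|\psi\|.
\]
This gives selfadjointness, and it gives \eqref{equiv} because $\|\psi\|_{\A}^2=\|\Ham(\A)\psi\|^2+\|\psi\|^2$.

For $\vb\in\V^1$, formula \eqref{expand} yields
\begin{align}
\K(\vb,\A):=\sum_j\frac{Q_j}{m_j}\vb(\x_j)\cdot\nabla_{j,\A}=\tfrac12\bigl(\Ham(\A+\vb)-\Ham(\A-\vb)\bigr).\label{Kdef}
\end{align}
In particular $\K(\vb,\A)$ is symmetric on $H^2$. By H\"older's inequality and \eqref{cov},
\begin{align}
\|\K(\vb,\A)\psi\|\lesssim\sum_j\|\vb\|_{L^3}|\nabla_{j,\A}\psi|_6\leq C_R\|\vb\|_{H^{1/2}}\|\psi\|_{H^2}.\label{Kbound}
\end{align}
Since $\Ham(\A)-\Ham(\A')=\K\bigl(\A-\A',\frac12(\A+\A')\bigr)$, this proves \eqref{lipH}. Finally, \eqref{lipH} and \eqref{equiv} give $\|\psi\|_{\A'}\leq(1+C_R\|\A-\A'\|_{H^{1/2}})\|\psi\|_{\A}$, which implies \eqref{change}.
\end{proof}

We abbreviate the source of the wave equation by $\F[\psi,\A]=4\pi\sum_jP\J_j[\psi,\A]$.

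\begin{lemma}\label{curlemma}
For $\A\in\Ball_R$ and $\psi\in H^2$ we have $\F[\psi,\A]\in\V^1$ and
\begin{align}
\|\F[\psi,\A]\|_{H^1}\leq C_R\|\psi\|_{H^2}^2.\label{boundF}
\end{align}
If $\A,\A'\in\Ball_R$ and $\|\psi\|_{H^2},\|\psi'\|_{H^2}\leq R$, then with $d=\|\psi-\psi'\|+\|\A-\A'\|_{H^{1/2}}$,
\begin{align}
\|\F[\psi,\A]-\F[\psi',\A']\|_{H^{-1/2}}&\leq C_R\,d,\label{lipF}\\
\|\F[\psi,\A]-\F[\psi',\A']\|_{H^{1/2}}&\leq C_R\,d^{1/3}.\label{holF}
\end{align}
\end{lemma}

\begin{proof}
The product rule, the Cauchy-Schwarz inequality in $\x_j'$ and H\"older's inequality in $\x_j$ give
\[
\|\J_j[\psi,\A]\|_{H^1}\lesssim|\psi|_\infty\bigl(\|\nabla_{j,\A}\psi\|+\|\nabla_{\x_j}\nabla_{j,\A}\psi\|\bigr)+|\nabla_{\x_j}\psi|_3|\nabla_{j,\A}\psi|_6.
\]
As $P$ is an orthogonal projection in $H^1$, \eqref{boundF} follows from \eqref{sob} and \eqref{cov}.

Let $\G=\F[\psi,\A]-\F[\psi',\A']$ and $\vb\in\V^1$. Since $P\vb=\vb$, the definition of the currents says that $\int\vb\cdot\F[\psi,\A]=-4\pi(\psi,\K(\vb,\A)\psi)$. Using the symmetry of $\K(\vb,\A)$ we get
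\begin{align*}
-\frac{1}{4\pi}\int_{\R^3}\vb\cdot\G={}&\bigl(\psi-\psi',\K(\vb,\A)\psi\bigr)+\bigl(\K(\vb,\A)\psi',\psi-\psi'\bigr)\\
&+\sum_j\frac{Q_j^2}{m_j}\bigl(\psi',(\vb\cdot(\A-\A'))(\x_j)\,\psi'\bigr).
\end{align*}
The first two terms are estimated by \eqref{Kbound}, and the $j$'th inner product in the sum is at most $\|\vb\|_{L^3}\|\A-\A'\|_{L^3}|\psi'|_6^2$ in modulus. Hence $|\int\vb\cdot\G|\leq C_R\,d\,\|\vb\|_{H^{1/2}}$. The choice $\vb=(1-\Delta)^{-1/2}\G$ gives \eqref{lipF}. Then \eqref{holF} follows from \eqref{boundF} and $\|\G\|_{H^{1/2}}\leq\|\G\|_{H^{-1/2}}^{1/3}\|\G\|_{H^1}^{2/3}$.
\end{proof}

\begin{remark}\label{meaning}
As in \cite{Petersen}, the time derivatives in \eqref{MS} are taken in the sense of vector valued distributions. For a pair in the class \eqref{class} with $\mathrm{div}\,\A=0$, the two lemmas show that $\Ham(\A)\psi\in C(\I;L^2)$ and $\F[\psi,\A]\in C(\I;H^{1/2})$. The field energy is also continuous in $t$. A solution therefore has $\psi\in C^1(\I;L^2)$ and $\A\in C^2(\I;H^{-1/2})$, and the equations hold at every time.
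\end{remark}

Multiplication of $\psi$ by $\exp\bigl(i\int_0^t\mathscr{E}_{\mathrm{EM}}[\A,\partial_t\A]\dd r\bigr)$ preserves the class \eqref{class}, the data and the currents. As observed in \cite{Petersen}, it maps the solutions of \eqref{MS} bijectively onto those of
\begin{align}
\Box\A=\F[\psi,\A],\qquad i\partial_t\psi=\Ham(\A)\psi.\label{red}
\end{align}
It is thus enough to prove Theorem \ref{main} for \eqref{red}. The data $(\psi_0,\A_0,\A_1)$ are fixed from now on.

\chapter{The Many-Body Schr\"odinger Equation}\label{schr}

We only need to solve the Schr\"odinger equation for potentials that are step functions of time. Let $h>0$ and $t_k=kh$. We call $\va:[0,t_m]\to\Ball_R$ an \emph{$(R,h)$-step potential} if it equals a constant $\va_k$ on each interval $(t_k,t_{k+1}]$, if $\va(0)=\va_0$, and if $\|\va_{k+1}-\va_k\|_{H^{1/2}}\leq Rh$ for all $k$. For $s\leq t$ put
\[
\U_{\va}(t,s)=e^{-i\tau_{m-1}\Ham(\va_{m-1})}\cdots e^{-i\tau_0\Ham(\va_0)},\qquad\U_{\va}(s,t)=\U_{\va}(t,s)^{-1},
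\]
where $\tau_k$ is the length of $[s,t]\cap[t_k,t_{k+1}]$. These operators are unitary on $L^2$ and satisfy $\U_{\va}(t,s)\U_{\va}(s,r)=\U_{\va}(t,r)$. By Stone's theorem and \eqref{equiv}, the function $\psi=\U_{\va}(\cdot,0)\psi_0$ is continuous in $H^2$ and solves $i\partial_t\psi=\Ham(\va)\psi$ in $L^2$ away from the times $t_k$.

\begin{lemma}\label{steplemma}
If $\va$ is an $(R,h)$-step potential, then for all $s,t\in[0,t_m]$ and $\phi\in H^2$,
\[
\|\U_{\va}(t,s)\phi\|_{\va(s)}\leq e^{C_R(|t-s|+h)}\|\phi\|_{\va(s)}.
\]
\end{lemma}

\begin{proof}
The group $e^{-i\tau\Ham(\va_k)}$ preserves $\|\cdot\|_{\va_k}$. By \eqref{change}, passing from $\|\cdot\|_{\va_k}$ to $\|\cdot\|_{\va_{k\pm1}}$ costs a factor of at most $e^{C_Rh}$. At most $|t-s|/h+1$ such changes are needed to follow the evolution from $s$ to $t$, and as many again to return from $\|\cdot\|_{\va(t)}$ to $\|\cdot\|_{\va(s)}$.
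\end{proof}

\chapter{The Wave Equation}\label{wave}

Let $\omega=\sqrt{-\Delta}$. For a piecewise continuous $\G:\I\to\V^{1/2}$ define
\[
\W[\G](t)=\cos(t\omega)\A_0+\frac{\sin(t\omega)}{\omega}\A_1+\int_0^t\frac{\sin((t-r)\omega)}{\omega}\G(r)\dd r.
\]

\begin{lemma}\label{wavelemma}
The function $\B=\W[\G]$ belongs to $C(\I;\V^{3/2})\cap C^1(\I;\V^{1/2})$, and
\begin{gather}
\|\B(t)\|_{H^{3/2}}+\|\partial_t\B(t)\|_{H^{1/2}}\leq(2+T)\Bigl(\|\A_0\|_{H^{3/2}}+\|\A_1\|_{H^{1/2}}+\int_0^t\|\G\|_{H^{1/2}}\dd r\Bigr),\label{high}\\
\|\W[\G](t)-\W[\G'](t)\|_{H^{1/2}}\leq(1+T)\int_0^t\|\G-\G'\|_{H^{-1/2}}\dd r.\label{low}
\end{gather}
If $\G$ is continuous, then $\B$ is the only solution of $\Box\B=\G$ in this class with $\B(0)=\A_0$ and $\partial_t\B(0)=\A_1$.
\end{lemma}

\begin{proof}
The Fourier multipliers involved are real and even, so they preserve real divergence free fields. Differentiation gives
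\[
\partial_t\B(t)=-\omega\sin(t\omega)\A_0+\cos(t\omega)\A_1+\int_0^t\cos((t-r)\omega)\G(r)\dd r.
\]
The regularity and both estimates now follow from Plancherel's theorem, dominated convergence and the bound $|\sin(t|\xi|)|/|\xi|\leq(1+T)(1+|\xi|^2)^{-1/2}$ for $t\in\I$. If $\G$ is continuous, a second differentiation gives $\Box\B=\G$. For the difference $\bm{D}$ of two solutions, $\|\partial_t\bm{D}\|_{H^{-1/2}}^2+\|\nabla\bm{D}\|_{H^{-1/2}}^2$ has derivative zero and vanishes at $t=0$. Hence $\bm{D}=0$.
\end{proof}

\chapter{The Approximation Argument}\label{exist}

We allow the potential $\va$ that enters $\Ham$ and $\F$ to differ slightly from the field $\A$ that solves the wave equation.

\begin{definition}
Let $\delta\geq0$. A triple $(\psi,\A,\va)$ is a \emph{$\delta$-solution on $\I$ with bound $R$} if $\psi\in C(\I;H^2)$, $\va:\I\to\Ball_R$ is piecewise continuous,
\[
\psi(0)=\psi_0,\qquad i\partial_t\psi=\Ham(\va)\psi\ \text{ except at finitely many times},\qquad\A=\W\bigl[\F[\psi,\va]\bigr],
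\]
and $\|\psi(t)\|_{H^2}\leq R$ and $\|\A(t)-\va(t)\|_{H^{1/2}}\leq\delta$ for all $t\in\I$.
\end{definition}

The definition makes sense because $\F[\psi,\va]$ is piecewise continuous in $\V^{1/2}$ by Lemma \ref{curlemma}. The next estimate gives both convergence and uniqueness.

\begin{lemma}\label{compare}
Let $(\psi,\A,\va)$ be a $\delta$-solution and $(\psi',\A',\va')$ a $\delta'$-solution, both on $\I$ with bound $R$. Then for all $t\in\I$,
\[
\|\psi(t)-\psi'(t)\|+\|\A(t)-\A'(t)\|_{H^{1/2}}\leq C_{R,T}(\delta+\delta').
\]
\end{lemma}

\begin{proof}
Put $w=\psi-\psi'$. Except at finitely many times we have $i\partial_tw=\Ham(\va)w+(\Ham(\va)-\Ham(\va'))\psi'$. The symmetry of $\Ham(\va)$ and \eqref{lipH} therefore give
\[
\partial_t\|w\|^2=2\,\mathrm{Im}\bigl(w,(\Ham(\va)-\Ham(\va'))\psi'\bigr)\leq C_R\bigl(\|w\|^2+\|\va-\va'\|_{H^{1/2}}^2\bigr).
\]
By \eqref{low}, \eqref{lipF} and the Cauchy-Schwarz inequality,
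\[
\|\A(t)-\A'(t)\|_{H^{1/2}}^2\leq C_{R,T}\int_0^t\bigl(\|w\|^2+\|\va-\va'\|_{H^{1/2}}^2\bigr)\dd r.
\]
Now $w(0)=0$ and $\|\va-\va'\|_{H^{1/2}}\leq\|\A-\A'\|_{H^{1/2}}+\delta+\delta'$. So the continuous function $y=\|w\|^2+\|\A-\A'\|_{H^{1/2}}^2$ satisfies $y(t)\leq C_{R,T}\int_0^t\bigl(y+(\delta+\delta')^2\bigr)\dd r$, and Gronwall's inequality finishes the proof.
\end{proof}

Next we construct $\delta$-solutions with arbitrarily small $\delta$ on a fixed interval.

\begin{lemma}\label{polygon}
There are $T,R>0$, depending only on the norms of the data, with the following property. For every $n\in\mathbb{N}$ and $h=T/n$ there is an $Rh$-solution $(\psi_n,\A_n,\va_n)$ on $\I$ with bound $R$, such that $\va_n$ is an $(R,h)$-step potential and $\psi_n=\U_{\va_n}(\cdot,0)\psi_0$.
\end{lemma}

\begin{proof}
Put $\rho=1+3(\|\A_0\|_{H^{3/2}}+\|\A_1\|_{H^{1/2}})$. Let $T\leq1$, to be chosen below, and drop the index $n$. We define the triple on $[0,t_k]$ by induction on $k$, in such a way that
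\begin{align}
\|\A(t)\|_{H^{3/2}}+\|\partial_t\A(t)\|_{H^{1/2}}\leq\rho\qquad\text{for }t\in[0,t_k].\label{ind}
\end{align}
For $k=0$ we take the initial data and $\va(0)=\A_0$, and \eqref{ind} holds.

Suppose that the construction has reached $t_k<T$. Set
\[
\va(t)=\A(t_k)\qquad\text{for }t\in(t_k,t_{k+1}].
\]
On $[0,t_{k+1}]$ the function $\va$ takes the values $\A(t_0),\ldots,\A(t_k)$, so it is a $(\rho,h)$-step potential by \eqref{ind}. On this interval define first $\psi=\U_{\va}(\cdot,0)\psi_0$ and then $\A=\W[\F[\psi,\va]]$. These formulas involve only earlier times, so they extend the functions already constructed. Lemma \ref{steplemma} with $s=0$, together with \eqref{equiv} and \eqref{boundF}, gives
\[
\|\psi(t)\|_{H^2}\leq M,\qquad\|\F[\psi(t),\va(t)]\|_{H^{1/2}}\leq L\qquad\text{for }t\in[0,t_{k+1}],
\]
with $M,L>0$ depending only on $\rho$ and $\|\psi_0\|_{H^2}$, and not on $k$, $n$ or $T\leq1$. By \eqref{high}, the left side of \eqref{ind} is at most $\rho-1+3TL$ on $[0,t_{k+1}]$. The choice $T=\min\{1,1/(3L)\}$ therefore completes the induction.

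Finally, \eqref{ind} with $k=n$ implies $\|\A(t)-\va(t)\|_{H^{1/2}}\leq\rho h$ on $\I$. We take $R=\max\{\rho,M\}$.
\end{proof}

\begin{lemma}\label{limit}
The pairs $(\psi_n,\A_n)$ converge in $C(\I;L^2\times H^{1/2})$ to a pair $(\psi,\A)$ in the class \eqref{class} that satisfies $\mathrm{div}\,\A=0$, \eqref{data} and \eqref{red}.
\end{lemma}

\begin{proof}
The sequence is Cauchy by Lemma \ref{compare}; call its limit $(\psi,\A)$. Then $\va_n\to\A$ in $H^{1/2}$, uniformly on $\I$. By lower semicontinuity, $\|\psi(t)\|_{H^2}\leq R$ and $\A(t)\in\Ball_R$ for every $t\in\I$.

\emph{The wave equation.} By \eqref{holF} the function $\F[\psi,\A]$ is continuous in $\V^{1/2}$, and by \eqref{lipF} it is the uniform limit of $\F[\psi_n,\va_n]$ in $H^{-1/2}$. Hence \eqref{low} gives $\A=\W[\F[\psi,\A]]$. Lemma \ref{wavelemma} now yields all the assertions about $\A$.

\emph{Continuity of $\psi$ in $H^2$.} Fix $s,t\in\I$ and put $\phi_n=\U_{\va_n}(t,s)\psi(s)$. By unitarity $\|\phi_n-\psi_n(t)\|=\|\psi(s)-\psi_n(s)\|\to0$, so $\phi_n\to\psi(t)$ in $L^2$. Let $\varepsilon_n=\|\va_n(s)-\A(s)\|_{H^{1/2}}$, which tends to $0$. Lemma \ref{steplemma} and two applications of \eqref{change} give
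\[
\|\phi_n\|_{\A(s)}\leq e^{C_R(|t-s|+T/n+\varepsilon_n)}\|\psi(s)\|_{\A(s)}.
\]
By lower semicontinuity,
\[
\|\psi(t)\|_{\A(s)}\leq e^{C_R|t-s|}\|\psi(s)\|_{\A(s)}.
\]
Now keep $s$ fixed and let $t\to s$. Since $\psi$ is bounded in $H^2$ and continuous in $L^2$, we have $\psi(t)\rightharpoonup\psi(s)$ weakly in the Hilbert space $(H^2,\|\cdot\|_{\A(s)})$. The last inequality shows that $\limsup_{t\to s}\|\psi(t)\|_{\A(s)}\leq\|\psi(s)\|_{\A(s)}$. The convergence is therefore strong, and $\psi\in C(\I;H^2)$.

\emph{The Schr\"odinger equation.} For $\chi\in H^2$ we have
\[
\bigl(\chi,\psi_n(t)-\psi_0\bigr)=-i\int_0^t\bigl(\Ham(\va_n(r))\chi,\psi_n(r)\bigr)\dd r.
\]
By \eqref{lipH}, $\Ham(\va_n)\chi\to\Ham(\A)\chi$ in $L^2$, uniformly on $\I$, so the same identity holds for $\psi$ and $\A$. As $\Ham(\A(r))$ is symmetric and $H^2$ is dense in $L^2$, we conclude that
\[
\psi(t)=\psi_0-i\int_0^t\Ham(\A(r))\psi(r)\dd r.
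\]
The integrand is continuous in $L^2$ by \eqref{equiv} and \eqref{lipH}. Thus $\psi(0)=\psi_0$ and $i\partial_t\psi=\Ham(\A)\psi$.
\end{proof}

This establishes the existence statement of Theorem \ref{main}.

\chapter{Uniqueness}\label{unique}

\begin{lemma}
For any $T>0$, at most one pair in the class \eqref{class} satisfies $\mathrm{div}\,\A=0$, \eqref{data} and \eqref{red}.
\end{lemma}

\begin{proof}
Let $(\psi,\A)$ and $(\psi',\A')$ be two such pairs. By Remark \ref{meaning} and Lemma \ref{wavelemma} we have $\A=\W[\F[\psi,\A]]$ and $\A'=\W[\F[\psi',\A']]$. Hence $(\psi,\A,\A)$ and $(\psi',\A',\A')$ are $0$-solutions on $\I$, and by continuity they have a common bound $R$. Lemma \ref{compare} shows that they coincide.
\end{proof}

The proof of Theorem \ref{main} is complete.

\renewcommand{\bibname}{References}
\end{document}
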